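# The realization problem for attractors is complete analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The realization problem asks for a criterion deciding which compact subsets of $\mathbb R^n$ are attractors of homeomorphisms. We prove that for $n\ge3$ the set of attractors is complete analytic, so no Borel criterion exists. In $\mathbb R^3$ we locate the difficulty exactly. Either an attractor is an attractor of a flow, or the problem is already non-Borel among compacta with the same complement and the same systems of neighbourhoods. For toroidal sets we also determine which systems of neighbourhoods belong to attractors.

## 1. Introduction

A nonempty compact set $K\subset\mathbb R^n$ is an *attractor* if there are a homeomorphism $f$ of $\mathbb R^n$ and a compact set $N$ with
$$f(N)\subset\operatorname{int}N,\qquad K=\bigcap_{j\ge0}f^j(N).$$
We call $N$ a *trapping region* and $\bigcup_j f^{-j}(N)$ the *basin*. If $N$ lies in a manifold $M$ without boundary, and $f$ is only a continuous injection of a neighbourhood of $N$ into $M$, we call $K$ a *local attractor in $M$*.

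### Known results

- In the plane, attractors are exactly the compacta with finitely generated Čech cohomology (Günther–Segal [GS], Ruiz del Portal–Sánchez-Gabites [RS]). Global attractors in $\mathbb R^n$ are exactly the cellular sets (Garay [Ga]).
- A compactum in $\mathbb R^3$ is an attractor of a *flow* if and only if it is *weakly tame*, meaning that its complement is homeomorphic to that of a compact polyhedron (Sánchez-Gabites [S1, Theorem 11]).
- Kato [Ka] described attractors in manifolds through inverse limits of self-maps of polyhedra. Obstructions to being an attractor appear in [Gü, S2, BS1, BS2].
- A *toroidal set* is a non-cellular compactum in $\mathbb R^3$ with a neighbourhood basis of solid tori. Barge and Sánchez-Gabites introduced its genus and its self-index $\mathcal N$. They proved that it is weakly tame exactly when its genus is finite and $\mathcal N\sim1$ [BS1, BS2]. Later they proved that knotted toroidal attractors are attractors of flows [BS3, Theorem 3.1].

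The problem for homeomorphisms of $\mathbb R^3$ is described as "wide open" in [BS3]. Its toroidal case is stated as open in [MS].

### New results

Let $\mathcal K(\mathbb R^n)$ be the space of nonempty compacta with the Hausdorff metric. A condition on $K$ is Borel if it is built by countably many logical operations from the statements "$K\subset\operatorname{int}P$" and "$K$ meets $P$", where $P$ ranges over rational polyhedra. Arbitrary invariants of these polyhedra may be used. The planar criterion, cellularity, finite genus and $\mathcal N\sim1$ are all Borel conditions.

Let $\mathrm{LO}\subset2^{\mathbb N\times\mathbb N}$ be the compact space of linear orders on $\mathbb N$, and let $\mathrm{WO}$ be the set of well-orders. The set $\mathrm{LO}\setminus\mathrm{WO}$ is complete analytic, and in particular is not Borel [Ke, 27.12].

**Theorem A.** *For every $n\ge3$, the attractors form a complete analytic subset of $\mathcal K(\mathbb R^n)$. Moreover, there is a continuous map $L\mapsto K_L$ from $\mathrm{LO}$ to $\mathcal K(\mathbb R^n)$ such that:*

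1. *if $L\notin\mathrm{WO}$, then $K_L$ is an attractor;*
2. *if $L\in\mathrm{WO}$, then $K_L$ is not homeomorphic to a local attractor in any manifold.*

This solves the realization problem negatively, in the sense in which [FRW] solves the isomorphism problem of ergodic theory. Every characterization must keep a quantifier over an uncountable set, such as a space of maps. By (2), this remains true if we may re-embed the compactum in any manifold. The bound $n\ge3$ is sharp.

Call compacta $K,K'\subset\mathbb R^n$ *twins* if there is a homeomorphism $\Psi:\mathbb R^n\setminus K\to\mathbb R^n\setminus K'$ such that, for every neighbourhood $V$ of $K$, the restriction of $\Psi$ to $\mathbb R^n\setminus V$ extends to a homeomorphism of $\mathbb R^n$.

The assignment $V\mapsto K'\cup\Psi(V\setminus K)$ then carries bases of compact neighbourhoods of $K$ to such bases for $K'$. Each finite part of a basis is carried by an ambient homeomorphism. Being twins is therefore an equivalence relation, and it preserves Čech cohomology, toroidality, genus and self-index.

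**Theorem B.** *Let $A\subset\mathbb R^3$ be any attractor. Exactly one of the following holds.*

1. *$A$ is weakly tame, and every twin of $A$ is an attractor of a flow.*
2. *There is a continuous family $(K_L)_{L\in\mathrm{LO}}$ of twins of $A$ such that $K_L$ is an attractor if $L\notin\mathrm{WO}$, and is not even a local attractor in $\mathbb R^3$ if $L\in\mathrm{WO}$.*

Thus the complement of a compactum in $\mathbb R^3$ guarantees that it is an attractor only in the case of flows.

In Section 5 we attach a sequence of oriented two-component links to each unknotted toroidal set that is not weakly tame. It is canonical up to initial terms and choices of orientation. We call the set *periodic* if the orientations can be chosen to make the sequence eventually periodic.

**Theorem C.** *Let $K$ be a toroidal set.*

1. *If $K$ is weakly tame, all its twins are attractors.*
2. *If $K$ is unknotted, not weakly tame, and periodic, then some of its twins are attractors and some are not. No Borel set separates the two kinds.*
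3. *In all other cases, no twin of $K$ is an attractor.*

Part (1) is the known flow case. Parts (2) and (3) cover all remaining toroidal sets.

**Idea of the proof.** We attach to an attractor a sequence of tentacles that converges to a limiting tentacle, and we label their tips using $L$. If $L\notin\mathrm{WO}$, all labels agree, and an attracting homeomorphism shifts the tentacles. If $L\in\mathrm{WO}$, the labels differ, so every homeomorphism fixes a point on each tip. Iterating a short arc between two such fixed points then pushes a prescribed loop arbitrarily close to the original attractor. We choose the loop so that this is impossible.

## 2. The labels

The *rank* of a nonempty countable compact metric space is the index of its last nonempty Cantor–Bendixson derivative. Put $I_k=[k-\frac12,k]$ for $k\in\mathbb Z$. The next lemma uses a standard device from the theory of pseudo-well-orders; compare [Ha].

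**Lemma 2.1.** *Let $\beta$ be a countable ordinal. There are compact sets $X_k=X_k(L)\subset I_k$, containing both endpoints of $I_k$ and depending continuously on $L\in\mathrm{LO}$, with these properties.*

1. *If $L\notin\mathrm{WO}$, then for each $k$ some increasing homeomorphism $I_k\to I_{k+1}$ carries $X_k$ onto $X_{k+1}$.*
2. *If $L\in\mathrm{WO}$, the $X_k$ are countable and have pairwise distinct ranks, all at least $\beta$. The last nonempty derivative of $X_k$ is $\{k\}$.*

*Proof.* For a linear order $E$, let $\omega^E$ be the set of finitely supported functions $E\to\{0,1,2,\dots\}$, compared at the greatest place where they differ. Fix an injection $m:\mathbb Z\to\mathbb N$ and put
$$E_k=\beta+L+m(k),\qquad \Lambda_k=\omega^{E_k}.$$
The underlying set of $\Lambda_k$ does not depend on $L$. Enumerate it as $u_1,u_2,\dots$, and define
$$X_k=\Big\{k-\tfrac12+\sum_{u_i\in J}2^{-i-1}\ :\ J\text{ is an initial segment of }\Lambda_k\Big\}.$$
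The empty and full segments are allowed. This set is compact and is order-isomorphic to the chain of initial segments. Up to Hausdorff distance $2^{-r}$, it is determined by the order on $u_1,\dots,u_r$, hence by finitely many comparisons in $L$. This proves continuity.

Suppose $L\notin\mathrm{WO}$. Write $E_k=\alpha+E'_k$, where $\alpha$ is the largest well-ordered initial segment. Then $\alpha$ does not depend on $k$, and $E'_k$ is nonempty with no least element.

The countable order $\omega^{E'_k}$ has a least element and no greatest element. It is also dense: if $u<v$ differ last at $e$, increasing $u$ at a place below $e$ gives an element between them. By Cantor's theorem it is isomorphic to $\mathbb Q\cap[0,1)$. Since $\Lambda_k$ consists of copies of $\omega^\alpha$ arranged along $\omega^{E'_k}$, all the $\Lambda_k$ are isomorphic. The resulting order isomorphism $X_k\to X_{k+1}$ extends affinely across the complementary intervals. This proves (1).

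If $L$ is a well-order of type $\gamma$, then $X_k$ is order-isomorphic, and hence homeomorphic, to $\omega^\delta+1$, where $\delta=\beta+\gamma+m(k)$. Its $\delta$-th derivative consists of its greatest point. This proves (2). ∎

## 3. The construction

Let $A$ be an attractor with basin $B$, and let $\Theta$ be either $B$ or $B\setminus A$. A loop *can be pushed to $A$ in $\Theta$* if, for every neighbourhood $V$ of $A$, it is freely homotopic in $\Theta$ to a loop in $V$.

**Theorem 3.1.** *Let $n\ge3$. Let $A\subset\mathbb R^n$ be an attractor of $f$ with basin $B$, where $f|_{B\setminus A}$ is piecewise linear (PL) or a diffeomorphism. Let $s$ be a loop in $B\setminus A$. There is a continuous map $L\mapsto K_L$ from $\mathrm{LO}$ to $\mathcal K(\mathbb R^n)$ such that:*

- **(a)** *every $K_L$ is a twin of $A$;*
- **(b)** *if $L\notin\mathrm{WO}$, then $K_L$ is an attractor;*
- **(c)** *if $L\in\mathrm{WO}$ and $K_L$ is a local attractor in $\mathbb R^n$, then $s$ can be pushed to $A$ in $B\setminus A$;*
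- **(d)** *if $L\in\mathrm{WO}$ and $K_L$ is homeomorphic to a local attractor in some manifold, then $s$ can be pushed to $A$ in $B$.*

The proof occupies the rest of this section.

### 3.1. Coordinates

The map $f$ generates a free, properly discontinuous action on $B\setminus A$. If $N$ is a trapping region, the translates of the compact set $N\setminus\operatorname{int}f(N)$ cover $B\setminus A$. So the quotient $Q$ is a closed PL manifold.

Every component of $B\setminus A$ has nontrivial stabilizer, since otherwise it would be homeomorphic to a component of $Q$ and hence compact. There are therefore finitely many components. Replacing $f$ by a power, we assume that it preserves orientation and preserves each component.

Let $\mathbb S=\mathbb R\cup\{\infty\}$ be the circle and let $D=[-1,1]^{n-2}$. Let $O_k\subset\mathbb S\times\mathbb R$ be the open disc of radius $\frac18$ centred at $(k+\frac14,10k+5)$. We call these discs *holes*. Put
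$$H=\Big\{(x,y,t)\in\mathbb S\times D\times\mathbb R:(x,t)\notin\bigcup_{k\in\mathbb Z}O_k\Big\},\qquad \varphi(x,y,t)=(x+1,y,t+10).$$

**Lemma 3.2.** *We can identify $H$ with a closed subset of $B\setminus A$ so that $f|_H=\varphi$ and the circle $s_0=\mathbb S\times\{0\}\times\{0\}$ is freely homotopic to $s$ in $B\setminus A$. There is also a continuous function $\lambda:B\setminus A\to\mathbb R$ with*
$$\lambda\circ f=\lambda+10,\qquad\lambda|_H=t.$$

*Proof.* The quotient $H/\varphi$ is the product of $D$ with a torus minus an open disc. It is thus an orientable $n$-dimensional handlebody with two $1$-handles. The handles correspond to $s_0$ and to the image of the line $\{\infty\}\times\{0\}\times\mathbb R$.

Let $q$ be the base point of $s$, and choose a path in $B\setminus A$ from $q$ to $f(q)$. This path and $s$ project to two based loops in $Q$. Since $n\ge3$, general position lets us represent them by an embedded wedge of two circles. A regular neighbourhood of the wedge is an orientable handlebody with two $1$-handles. Identify it with $H/\varphi$, matching corresponding handles.

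Both infinite cyclic coverings assign $0$ to the generator given by $s$ and $1$ to the other generator. So this identification lifts to the required equivariant closed embedding of $H$.

Choose a compactly supported continuous function $\psi\ge0$ on $B\setminus A$ with $\sum_j\psi\circ f^{-j}=1$. Then $\lambda_0=10\sum_j j\,\psi\circ f^{-j}$ satisfies $\lambda_0\circ f=\lambda_0+10$. The function $t-\lambda_0$ descends to $H/\varphi$. Extend it to $Q$ by Tietze's theorem, lift the extension, and add it to $\lambda_0$. ∎

The sets $N_c=A\cup\{\lambda\ge c\}$ form a basis of compact neighbourhoods of $A$. By invariance of domain, the manifold interior of $H$ is open in $\mathbb R^n$. Compactly supported homeomorphisms of $H$ that fix $\partial H$ will be extended to $\mathbb R^n$ by the identity. We often write $p=(x,y)$.

### 3.2. The compacta

Put $\Sigma=\{\infty\}\cup\bigcup_k I_k$ and $X=\{\infty\}\cup\bigcup_kX_k$. Define compact sets $Z_0\supset Z_1\supset Z_2$ in $\mathbb S\times D$ by
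$$Z_0=\Sigma\times\tfrac12D,\qquad Z_1=\Sigma\times\{0\},\qquad Z_2=X\times\{0\}.$$
The vertical lines over $Z_0$ lie in the interior of $H$. Set
$$K=K_L=A\cup\bigcup_{i=0}^2\big(Z_i\times[-i,\infty)\big).$$
This is a closed subset of $N_{-2}$, so it is compact. Only the piece $Z_2\times[-2,-1]$ varies with $L$. The intervals $I_k$ converge to $\infty$ in $\mathbb S$, so Lemma 2.1 shows that $L\mapsto K_L$ is continuous.

We still have to choose the ordinal $\beta$. For a compactum $Y\subset\mathbb R^n$, write $\operatorname{thin}(Y)=Y\setminus\overline{\operatorname{int}Y}$. For a space $C$, let $e(C)$ be the set of points of $C$ that are endpoints of every arc in $C$ containing them. The compactum
$$K^0=A\cup\big(Z_0\times[0,\infty)\big)$$
depends on neither $L$ nor $\beta$. The separable space $\operatorname{thin}(K^0)$ has only countably many open components $C$. Choose $\beta$ greater than the rank of $e(C)$ for every such $C$ for which $e(C)$ is nonempty, countable and compact.

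### 3.3. Proof of (a)

Let $V$ be a neighbourhood of $K$ and let $c>0$. Choose a smooth function $\psi:H\to[0,1]$, compactly supported in $V\cap\operatorname{int}H$ and equal to $1$ on $K\cap H\cap\{t\le c\}$. Since $K\setminus A$ is a union of upward vertical rays, the time-$(c+2)$ map of $\psi\,\partial_t$ carries $K$ into $N_c$. Thus $K$ can be moved into any neighbourhood of $A$ by a homeomorphism supported in $V\setminus A$.

Let $U_m$ be the open $1/m$-neighbourhood of $A$. Start with $\Psi_0=\mathrm{id}$ and a compact neighbourhood $V_1$ of $K$. Inductively choose $h_m$, supported in $V_m\setminus A$, with $h_m(K)\subset\Psi_{m-1}^{-1}(U_m)$, and put $\Psi_m=\Psi_{m-1}h_m$. Then choose a compact neighbourhood $V_{m+1}\subset V_m$ of $K$, within distance $1/m$ of $K$, such that $\Psi_m(V_{m+1})\subset U_m$.

Outside $V_{m+1}$, all later maps agree with $\Psi_m$. So they define an open embedding $\Psi$ of $\mathbb R^n\setminus K$. Its image misses $A$, because each $\Psi_m$ fixes $A\subset K$ pointwise. Its image contains $\mathbb R^n\setminus U_m$ for every $m$. Hence the image is $\mathbb R^n\setminus A$, and the $\Psi_m$ provide the required extensions. ∎

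### 3.4. Proof of (b)

Let $L\notin\mathrm{WO}$. We modify $f$ twice: first to match consecutive labels, then to pull the tips back to their original heights.

**Matching the labels.** Let $G:\mathbb S\to\mathbb S$ equal the map of Lemma 2.1(1) on each $I_k$, and equal $x\mapsto x+1$ elsewhere. Let it act trivially on $D$. Then $G$ is a homeomorphism of $\mathbb S\times D$ preserving each $Z_i$.

Choose a continuous function $\chi:D\times\mathbb R\to[0,1]$, compactly supported in $\operatorname{int}D\times\mathbb R$ and equal to $1$ on $\frac34D\times[-3,1]$. Define
$$\kappa(x,y,t)=\big(x+\chi(y,t)(G(x)-x-1),\,y,\,t\big),$$
with the points over $x=\infty$ fixed. This homeomorphism preserves each interval $I_k\times\{(y,t)\}$ and fixes all other points. Where $\chi=1$, we have $f\kappa(p,t)=(Gp,t+10)$. Consequently
$$f\kappa(K)=A\cup\bigcup_{i=0}^2\big(Z_i\times[10-i,\infty)\big).\tag{1}$$

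**Pulling back the tips.** Fix a metric on $\mathbb S\times D$ and put $d_i(p)=\min\{1,\mu\operatorname{dist}(p,Z_i)\}$. Take $\mu$ so large that $d_0=1$ on $\mathbb S\times\partial D$ and on $[\frac18,\frac38]\times D$. Define
$$a_i(p)=\sup_{j\ge0}\frac{d_i(G^jp)}{j+1}.$$
Each $a_i$ is continuous, being a uniform limit of finite maxima. It vanishes on $Z_i$ and satisfies $a_i\ge d_i$. Also $0\le a_0\le a_1\le a_2\le1$. Since $a_i(G^{-j}p)\ge d_i(p)/(j+1)$,
$$p\notin Z_i\quad\Longrightarrow\quad\sum_{j\ge0}a_i(G^{-j}p)=\infty.\tag{2}$$

Define $a(p,t)$ to be $1$ for $t\le-3$ and for $t\ge11$, to be $a_i(p)$ at $t=-i$ for $i=0,1,2$, and to be affine in $t$ on the four intervening intervals. Put
$$\sigma(p,t)=\big(p,\ t+10-10a(p,t)\big).$$
At $t=-3,-2,-1,0,11$, the last coordinate takes the values
$$-3<8-10a_2(p)<9-10a_1(p)<10-10a_0(p)<11.$$
It is therefore strictly increasing in $t$. The only hole meeting $-3\le t\le11$ is $O_0$, and $\sigma$ is the identity for $x\in[\frac18,\frac38]$. Hence $\sigma$ is a compactly supported homeomorphism of $H$ fixing $\partial H$.

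Since $a_i$ vanishes on $Z_i$, the set $\sigma(K)$ equals the right side of (1). The homeomorphism
$$F=\sigma^{-1}f\kappa$$
of $\mathbb R^n$ thus satisfies $F(K)=K$ and $F(A)=A$. It also satisfies $F(N_{-20})=N_{-10}\subset\operatorname{int}N_{-20}$.

**The attractor of $F$ is $K$.** Clearly $K\subset\bigcap_jF^j(N_{-20})$. Conversely, let $z\notin A$ belong to this intersection, and put $z_j=F^{-j}(z)$. Setting $a=1$ outside $H$, we have
$$\lambda(z_{j+1})=\lambda(z_j)-10a(z_j).$$
As $\lambda(z_j)\ge-20$, it follows that $\sum_ja(z_j)<\infty$.

So for large $j$ we have $z_j=(p_j,t_j)\in H$, and $t_j$ decreases to a limit $t_\infty$. The inequalities
$$a(p,t)\ge a_0(p),\qquad a(p,t)\ge\min\{1,\tfrac1{11}\operatorname{dist}(t,[-2,0])\}$$
show that $\operatorname{dist}(p_j,Z_0)\to0$ and $t_\infty\in[-2,0]$. Eventually, then, $\chi=1$ at $z_j$, and so $p_{j+1}=G^{-1}p_j$.

Let $i\in\{0,1,2\}$ be least with $t_\infty\ge-i$. If $i=0$, then $a(z_j)\ge a_i(p_j)$. If $i\ge1$, then for large $j$
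$$a(z_j)\ge(1-i-t_j)\,a_i(p_j),$$
and the coefficient tends to a positive number. In either case $\sum_j a_i(p_j)<\infty$. By (2), $p_j\in Z_i$ for large $j$. Since $t_j\ge-i$, we get $z_j\in K$, and therefore $z\in K$. ∎

### 3.5. Proof of (c) and (d)

Put $q_k=(k,0,-2)\in K$ for $k\in\mathbb Z\cup\{\infty\}$.

**Lemma 3.3.** *If $L\in\mathrm{WO}$, every homeomorphism $g:K\to K$ fixes all the points $q_k$ and satisfies $g(K^0)=K^0$.*

*Proof.* By invariance of domain, $g$ preserves $\operatorname{int}K$, and hence $\operatorname{thin}(K)$.

The set $R=K\setminus K^0$ is open in $K$ and lies in $\{y=0\}$, so $\operatorname{int}K=\operatorname{int}K^0$. Also $Z_0\times[0,\infty)$ lies in the closure of its interior. Therefore
$$\operatorname{thin}(K)=\operatorname{thin}(K^0)\sqcup R,\qquad\operatorname{thin}(K^0)\subset A.$$
Since $\overline R$ misses $A$, both pieces are open and closed in $\operatorname{thin}(K)$. The open components of $R$ are the combs
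$$C_k=\big(I_k\times\{0\}\times[-1,0)\big)\cup\big(X_k\times\{0\}\times[-2,-1]\big).$$
Since $X_k$ is totally disconnected, $e(C_k)=X_k\times\{0\}\times\{-2\}$.

By Lemma 2.1(2) and the choice of $\beta$, no other open component of $\operatorname{thin}(K)$ is homeomorphic to $C_k$. Thus $g(C_k)=C_k$. It follows that $g$ fixes $q_k$, the only point in the last nonempty derivative of $e(C_k)$. By continuity it fixes $q_\infty$. Finally, $R$ is the closure of $\bigcup_kC_k$ in $\operatorname{thin}(K)$, so $g(R)=R$. ∎

For $k\ge0$, let $\gamma_k=[k,+\infty]\times\{0\}\times\{-2\}$. This arc in $H$ joins $q_k$ to $q_\infty$, and it shrinks to $q_\infty$ as $k\to\infty$.

**Lemma 3.4.** *Let $\Theta$ be $B$ or $B\setminus A$. Suppose that for some $k\ge0$, the arc $\gamma_k$ is homotopic in $\Theta$, with endpoints fixed, into every neighbourhood of $K$. Then $s$ can be pushed to $A$ in $\Theta$.*

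*Proof.* Fix $c>10k$. Only finitely many holes meet $-3\le t\le c$. So there is a compact neighbourhood $Y$ of $\Sigma$ in $\mathbb S$ such that $Y\times[-3,c]$ misses all holes. Then
$$V=N_c\cup\big(Y\times D\times[-3,c]\big)$$
is a neighbourhood of $K$. Pushing the second piece vertically upwards gives a strong deformation retraction of $V$ onto $N_c$, and this deformation keeps $V\setminus A$ in $V\setminus A$. Hence $\gamma_k$ can be homotoped in $\Theta$ into $N_c$, with its endpoints moving vertically to height $c$.

Now divide the circle $f^k(s_0)=\mathbb S\times\{0\}\times\{10k\}$ into its arcs over $[k,+\infty]$ and over $[-\infty,k]$. No hole meets $[k,+\infty]\times[-2,10k]$. So the first arc can be lowered to $\gamma_k$ and then moved into $N_c$ as above. No hole meets $[-\infty,k]\times[10k,c]$. So the second arc can be raised directly to height $c$.

In both homotopies, the endpoints stay on the same two vertical lines and finish at height $c$. Thus $f^k(s_0)$ is freely homotopic in $\Theta$ into $N_c$. Applying $f^{-k}$ shows that $s_0$ is freely homotopic in $\Theta$ into $N_{c-10k}$. Since $c$ is arbitrary, the lemma follows. ∎

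*Proof of (c).* Let $K$ be a local attractor of $g$ in $\mathbb R^n$, with trapping region $N$. Replacing $N$ by an iterate, assume $N\subset B$. Since $g$ is injective and $g(K^0)=K^0$ by Lemma 3.3,
$$g(N\setminus K^0)\subset N\setminus K^0\subset B\setminus A.$$

Choose a ball $\Delta\subset N\setminus K^0$ centred at the fixed point $q_\infty$. For large $k$, both $\gamma_k$ and $g(\gamma_k)$ lie in $\Delta$. They have the same endpoints, so they are homotopic in $\Delta$ with endpoints fixed. Applying the iterates of $g$ to this homotopy gives
$$\gamma_k\simeq g(\gamma_k)\simeq g^2(\gamma_k)\simeq\cdots$$
in $B\setminus A$, with endpoints fixed. The paths $g^j(\gamma_k)\subset g^j(N)$ eventually lie in any neighbourhood of $K$. Apply Lemma 3.4. ∎

*Proof of (d).* Identify $K$ with a local attractor of $g$ in a manifold $M$. By Tietze's theorem, the original inclusion $K\to B$ extends to a continuous map $\rho:N\to B$ on a sufficiently small trapping region $N\subset M$.

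Choose a ball $\Delta'\subset B$ centred at $q_\infty$, and an open coordinate ball $\Delta\subset N$ around $q_\infty$ with $\rho(\Delta)\subset\Delta'$. For large $k$, we have $\gamma_k\subset\Delta'$, and there is a path $\gamma$ in $M$ from $q_k$ to $q_\infty$ such that $\gamma$ and $g\gamma$ both lie in $\Delta$.

By Lemma 3.3, $g$ fixes the endpoints of $\gamma$. As before, $g^j\gamma\simeq\gamma$ in $N$ for every $j$. Hence $\rho g^j\gamma\simeq\rho\gamma\simeq\gamma_k$ in $B$, with endpoints fixed. The compact sets $\rho(g^jN)$ decrease to $K$, so Lemma 3.4 applies. ∎

This completes the proof of Theorem 3.1.

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* Let $f_0$ be a diffeomorphism of $\mathbb R^3$ defining the Smale–Williams solenoid. It maps a solid torus $T$ into $\operatorname{int}T$ with winding number $2$. On $\mathbb R^3\times\mathbb R^{n-3}$, take $f(u,w)=(f_0(u),w/2)$, with trapping region $N=T\times[-1,1]^{n-3}$, attractor $A$ and basin $B$.

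Then $H_1(B)=\mathbb Z[\frac12]$, and the image of $H_1(f^jN)$ is $2^j\mathbb Z$. A longitude $s$ in $\partial T\times\{0\}$ represents $1$, so it cannot be homotoped into $f(N)$ within $B$. Parts (b) and (d) of Theorem 3.1 give the required family $K_L$. This family reduces $\mathrm{LO}\setminus\mathrm{WO}$ continuously to the set of attractors.

It remains to check that this set is analytic. Every attractor has a trapping region that is a finite union of rational cubes. For each such union $P$, the homeomorphisms $g$ with $g(P)\subset\operatorname{int}P$ form an open subset of the Polish group $\operatorname{Homeo}(\mathbb R^n)$. On this subset, the map $g\mapsto\bigcap_jg^j(P)$ is a pointwise limit of continuous maps, hence is Borel. The set of attractors is the countable union of the images of these maps, so it is analytic. ∎

For Theorem B we need a suitable loop for every attractor that is not weakly tame. The argument follows the method of Stallings' fibration theorem. Related uses of incompressible surfaces appear in [BS3].

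**Proposition 4.1.** *Let $A\subset\mathbb R^3$ be an attractor of a homeomorphism $f$ that is PL off $A$, with basin $B$. If every loop in $B\setminus A$ can be pushed to $A$ in $B\setminus A$, then $A$ is weakly tame.*

*Proof.* As in §3.1, assume that $f$ preserves each of the finitely many components of $B\setminus A$. Fix a component $\Omega$. Closures below are taken in $\Omega$.

Choose a PL path $\alpha\subset\Omega$ from a point to its image under $f$. Its translates form a proper path $\ell$, infinite in both directions. Choose a compact connected set $C\subset\Omega$ that contains $\alpha$ and whose translates cover $\Omega$.

There is a closed connected PL surface in $\Omega$ having odd intersection number with $\ell$: take a suitable boundary component of a compact polyhedral manifold neighbourhood of $A$ in $B$. Let $S$ be such a surface of least genus. Compressing $S$ would preserve its mod $2$ homology class, and would therefore produce such a surface of smaller genus. By the loop theorem, $\pi_1S\to\pi_1\Omega$ is injective.

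Since $S$ separates $\mathbb R^3$, it divides $\Omega$ into two components. For large $J$, the connected sets $\bigcup_{j\ge J}f^j(C)$ and $\bigcup_{j\le-J}f^j(C)$ miss $S$. By parity they lie in different components, which we call $\Omega^+$ and $\Omega^-$ respectively. All points of $\Omega$ sufficiently close to $A$ lie in $\Omega^+$. For large $m$ we have $f^m(\overline{\Omega^+})\subset\Omega^+$, and
$$W=\overline{\Omega^+}\setminus f^m(\Omega^+)$$
is a compact connected manifold with boundary $S\sqcup f^m(S)$.

We claim that $W\cong S\times[0,1]$. If $S$ is a sphere, this follows from the PL Schoenflies and annulus theorems.

Otherwise we use Stallings' product theorem [He, Theorem 10.2]. It applies to a compact connected orientable $3$-manifold with no fake cells and no spherical boundary components. If the inclusion of a boundary component induces an isomorphism on $\pi_1$, the manifold is the product of that component with an interval. Our $W$ has no fake cells because it lies in $\mathbb R^3$.

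Suppose $W$ is not a product. Then neither boundary group surjects onto $\pi_1W$. By van Kampen's theorem and the $\pi_1$-injectivity of the translates of $S$, the groups $\pi_1W$ and $\pi_1(f^{-m}W)$ inject into $\pi_1\overline{\Omega^+}$ and $\pi_1\overline{\Omega^-}$ respectively. So $\pi_1S$ is a proper subgroup of both factors of
$$\pi_1\Omega=\pi_1\overline{\Omega^-}\ *_{\pi_1S}\ \pi_1\overline{\Omega^+}.$$
Choose $u$ in the first factor and $v$ in the second, both outside $\pi_1S$. The element $uv$ is cyclically reduced of length two, so it is not conjugate into either factor. A loop representing it cannot be homotoped into $\Omega^+$. This contradicts the hypothesis and proves the claim.

It follows that $\overline{\Omega^+}=\bigcup_{j\ge0}f^{jm}(W)\cong S\times[0,\infty)$. Doing this for every $\Omega$ gives a compact polyhedral manifold $P=A\cup\bigcup_\Omega\overline{\Omega^+}$ with $P\setminus A\cong\partial P\times[0,\infty)$. Let $P'$ be $P$ with an open PL collar of its boundary removed. Then $\mathbb R^3\setminus A\cong\mathbb R^3\setminus P'$. ∎

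*Proof of Theorem B.* If $A$ is weakly tame, so are its twins, and [S1, Theorem 11] gives (1).

Suppose $A$ is not weakly tame. By [BS2, Lemma 7.5], every attractor in $\mathbb R^3$ is an attractor of a homeomorphism that is PL on its complement. For such a homeomorphism, Proposition 4.1 provides a loop that cannot be pushed to $A$ in $B\setminus A$. Parts (a), (b) and (c) of Theorem 3.1 now give (2). The two alternatives are clearly incompatible. ∎

## 5. Toroidal sets

All solid tori in this section are tame. A *basis* of $K$ is a sequence of solid tori with $T_{j+1}\subset\operatorname{int}T_j$ and $\bigcap_jT_j=K$. A toroidal set is *unknotted* if it has a basis of unknotted solid tori.

For $T'\subset\operatorname{int}T$, let $\operatorname{ind}(T',T)$ be Schubert's geometric index: the least number of intersections of a core of $T'$ with a meridian disc of $T$. We use the following standard facts; see [Sc, §9], [BS2] and [MS, §2].

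- The index is multiplicative. It vanishes exactly when $T'$ lies in a ball in $T$.
- If $T'$ is unknotted and the index is nonzero, then $T$ is unknotted. If moreover the index is $1$, then $T\setminus\operatorname{int}T'\cong\partial T\times[0,1]$.

Let $K$ be unknotted and not weakly tame. Then $\mathcal N(K)\not\sim1$ by [BS2], which means that $K$ has a basis of unknotted solid tori with all successive indices at least $2$. Insert solid tori between consecutive terms for as long as this condition can be maintained. By multiplicativity, only finitely many fit between any two terms. We call the result a *maximal basis*.

Orient each $T_j$ by choosing a generator of $H_1(T_j)$. The *pattern* $P_j$ is the class of the oriented pair $(T_j,T_{j+1})$ under orientation-preserving homeomorphisms of $\mathbb R^3$. It can be viewed as the link formed by a meridian of $T_j$ and a core of $T_{j+1}$.

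Call $K$ *periodic* if some maximal basis can be oriented so that $(P_j)$ is eventually periodic. We first show that this can be read from any maximal basis. For tame solenoids, uniqueness of maximal bases is due to Jiang, Wang, Zheng and Zhou [JWZZ, §3.1]. We adapt their use of the JSJ decomposition [Ja].

**Lemma 5.1.** *Given two maximal bases of $K$ and an orientation of the first, the second can be oriented so that the two pattern sequences agree after deleting finitely many initial terms from each.*

*Proof.* Let $T'\subset\operatorname{int}T$ be unknotted solid tori with nonzero index. Then $W=T\setminus\operatorname{int}T'$ is irreducible and has incompressible boundary, since otherwise $T'$ would lie in a ball in $T$. For the same reason, the boundary of any intermediate solid torus is incompressible in $W$. Conversely, an incompressible torus in $W$ separating $\partial T$ from $\partial T'$ must compress in $T$ on its inner side. It therefore bounds an intermediate solid torus.

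We claim that the boundary of an intermediate solid torus $U$ is isotopic to a JSJ torus or to a boundary component of $W$. Isotope $\partial U$ into a JSJ piece $Y$. The claim is immediate if $Y$ is atoroidal, so suppose $Y$ is Seifert fibred. Two of its boundary components bound solid tori $V_1\supset U\supset V_2\supset T'$. There are two cases.

*The fibre is a meridian of $V_2$.* A vertical annulus from $\partial V_2$ to $\partial V_1$, together with a meridian disc of $V_2$, shows that $\operatorname{ind}(V_2,V_1)=1$. The region between $V_1$ and $V_2$ is then a product, and $\partial U$ is parallel to its boundary.

*The fibre is not a meridian of $V_2$.* Then $Y\cup V_2$ is Seifert fibred. If $Y$ had a third boundary component, $Y\cup V_2$ would have incompressible boundary. The rest of $V_1$ is attached along tori that are incompressible in $W$, so $\pi_1\partial V_1$ would inject into $\pi_1V_1=\mathbb Z$. This is impossible, and hence $Y\cup V_2=V_1$. Thus $Y$ fibres over an annulus with at most one cone point, and every incompressible torus in $Y$ is boundary-parallel. This proves the claim.

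Consider now a chain of solid tori from $T$ to $T'$ with successive indices at least $2$. Its boundary tori are disjoint and pairwise non-parallel. By the claim, its intermediate terms are ambient isotopic in $W$ to a subchain of the chain bounded by the JSJ tori that separate $\partial T$ from $\partial T'$. A maximal chain corresponds to the whole of that chain.

Let $(T_j)$ and $(T'_j)$ be maximal bases. Delete initial terms of the second so that $T'_0\subset\operatorname{int}T_1$. Given $r$, choose $J$ with $T_{J-1}\subset\operatorname{int}T'_r$, and apply the above to $T_0\setminus\operatorname{int}T_J$. The chain $T'_0,\dots,T'_r$ is ambient isotopic to a subchain of $(T_j)$. By maximality, this subchain is consecutive, say $T_d,\dots,T_{d+r}$.

The equation $\operatorname{ind}(T_d,T_0)=\operatorname{ind}(T'_0,T_0)$ shows that $d$ is independent of $r$. So each finite initial part of $(T'_j)$ can be oriented to have patterns $P_{d+j}$. König's lemma gives one orientation that works for all $j$. ∎

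**Lemma 5.2.** *Two compacta having oriented bases with identical pattern sequences are twins.*

*Proof.* Let the bases be $(T_j)$ and $(T'_j)$. We construct orientation-preserving homeomorphisms $g_j$ of $\mathbb R^3$ that carry $T_i$ to $T'_i$, with orientations, for $i\le j+1$, and that satisfy $g_{j+1}=g_j$ outside $T_{j+1}$. Their limit on the complement is the required map $\Psi$.

Equality of the first patterns gives $g_0$. Given $g_j$, let $h$ realize the equality of the next patterns. Both $h$ and $g_j$ carry the oriented meridian and preferred longitude classes of $T_{j+1}$ to those of $T'_{j+1}$. Their restrictions to $\partial T_{j+1}$ are therefore isotopic. Modify $h$ in an inner collar missing $T_{j+2}$ so that the restrictions agree. Let $g_{j+1}$ be this modified map on $T_{j+1}$ and $g_j$ elsewhere. ∎

*Proof of Theorem C.* Part (1) follows from [S1, Theorem 11]. Let $K$ be toroidal and not weakly tame. In view of Theorem B, it suffices to show that $K$ has a twin that is an attractor if and only if $K$ is unknotted and periodic.

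Suppose $K$ is unknotted and periodic. After deleting initial terms, it has an oriented maximal basis whose patterns have some period $m$. Since $T_0$ and $T_m$ are unknotted, there is an orientation-preserving homeomorphism $f$ of $\mathbb R^3$ taking $T_0$ to $T_m$ with orientations. Put
$$T'_{im+r}=f^i(T_r),\qquad i\ge0,\quad 0\le r<m.$$
This sequence has the same patterns as $(T_j)$. Its intersection is the attractor $\bigcap_if^i(T_0)$, which is a twin of $K$ by Lemma 5.2.

Conversely, let a twin $A$ of $K$ be an attractor of $f$. Passing to a twin transports bases, and either preserves all patterns or mirrors them all. So it is enough to show that $A$ is unknotted and periodic.

The set $A$ is toroidal and is not an attractor of a flow, so it is unknotted by [BS3, Theorem 3.1]. Take a term $T$ of a maximal basis that lies in the basin. Replace $f$ by an orientation-preserving power that maps $T$ into the interior of the next term. Multiplicativity gives $\operatorname{ind}(f(T),T)\ge2$.

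Refine the pair $T\supset f(T)$ to a maximal chain. Orient this chain so that $f:T\to f(T)$ respects orientations. Its forward translates under $f$ form a maximal basis with periodic patterns. ∎

For example, the standard dyadic solenoid and the Whitehead continuum have constant patterns of index $2$, so both fall under case (2). Each has twins that are not attractors, although they have the same complement, genus, self-index and pattern sequence.

Our results concern homeomorphisms. The divergence condition (2) is arranged using functions that are merely continuous, and we do not determine whether the attractors of diffeomorphisms form a Borel set.
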